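\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\WMMS}{\mathsf{WMMS}}
\newcommand{\eps}{\epsilon}

\title{Optimal Online Weighted Maximin Share Guarantees\\ for Indivisible Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible chores arrive one at a time, and each must be given at once to one of $n$ agents with additive costs and unequal entitlements. We ask how close an algorithm can keep every agent to her weighted maximin share ($\WMMS$). In the usual model, where each agent's total cost is known in advance, the best previous competitive ratio was $O(\sqrt n)$. We prove that the optimal ratio of a deterministic algorithm is
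\[
(1+o(1))\sqrt{\ln n},
\]
and that randomization gains at most a constant factor. More generally, if every share is known up to a factor $D$, the optimal ratio is $(1+o(1))\sqrt{\ln D}$. The algorithm runs in polynomial time.

We also settle the two extreme information models up to constant factors. If the shares are known exactly, a greedy rule gives an $8$-$\WMMS$ assignment, so the recent constant-factor existence theorems extend to online arrivals. With no advance information, the optimal ratio of a randomized algorithm is $\Theta(\sqrt n)$.
\end{abstract}

\section{Introduction}

This paper is about dividing indivisible chores among agents with \textbf{unequal entitlements} when the chores \textbf{arrive online}. The mathematical theory of fair division goes back to Steinhaus~\cite{steinhaus}, who asked for proportional shares of a divisible cake. Proportional shares are out of reach for indivisible items, and the maximin share ($\MMS$) of Budish~\cite{budish} has become a standard substitute. For chores, an agent's $\MMS$ is the cost of the worst bundle in the most even partition that she can form. With equal entitlements, all agents can be kept within a factor $13/11$ of this benchmark~\cite{huang}.

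Workers often have different contracts, and so different obligations. Let $N=\{a_1,\ldots,a_n\}$ be the agents and $M$ the chores. Agent $a_i$ has an additive cost function $V_i$ and an entitlement $w_i>0$, with $\sum_i w_i=1$. Adapting a definition of Farhadi et al.~\cite{farhadi} for goods, Aziz, Chan, and Li~\cite{aziz} defined her weighted maximin share as
\begin{equation}\label{eq:wmms}
\WMMS_i=w_i\cdot\min_{\langle B_1,\ldots,B_n\rangle}\ \max_{j}\ \frac{V_i(B_j)}{w_j},
\end{equation}
where the minimum is over the ordered partitions of $M$. An assignment is $\rho$-$\WMMS$ if it covers all chores and costs each $a_i$ at most $\rho\cdot\WMMS_i$.

When the whole instance is visible, the right order of magnitude is now known. Wang, Li, and Lu~\cite{wang} obtained $\rho=O(\log n)$. Constant factors were then proved independently by Seddighin and Seddighin~\cite{seddighin}, whose current bound is $54/5$, and by Li, Wang, and Xing~\cite{lwx}, whose bound is $12$. Nguyen, Elbassioni, and Rothe~\cite{ner} placed the best constant between $e$ and $4.125$. These algorithms either sort all chores or solve a linear program over them.

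Tasks such as repairs and review requests cannot wait until the list is complete. In the online problem, the costs of a chore are revealed when it arrives, and it must be assigned immediately and for good. A deterministic algorithm needs some advance information here: without any, the trivial ratio $n$ is optimal even for equal entitlements~\cite{song}. The usual assumption is that costs are normalized, which means that each total $V_i(M)$ is known. Under this assumption, equal entitlements admit the ratio $2-1/n$~\cite{zhou}. For unequal entitlements, Wang, Li, and Lu~\cite{wang} gave an $O(\sqrt n)$-competitive algorithm, and we know of no later improvement or superconstant lower bound. Unequal entitlements cost only a constant factor offline. Is the same true online?

Our main result says that it is not, and finds the optimal ratio together with its leading constant.

\medskip
\noindent\textbf{Theorem \ref{thm:upper}} [restated]. \textit{If every share is known up to a factor $D$, a deterministic polynomial-time online algorithm achieves the ratio $(1+o(1))\sqrt{\ln D}$, for any number of agents. In particular, known totals suffice for the ratio $(1+o(1))\sqrt{\ln n}$.}

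\medskip
\noindent\textbf{Theorem \ref{thm:lower}} [restated]. \textit{With known totals, every deterministic online algorithm has ratio at least $\sqrt{\ln n}-2$, and every randomized one has ratio at least $0.3(\sqrt{\ln n}-2)$. If the shares are known up to a factor $D$, the same holds with $\lfloor D\rfloor$ in place of $n$.}

\medskip
The loss is therefore caused by uncertainty about the shares. When they are known, the order of arrival costs only a constant factor.

\medskip
\noindent\textbf{Theorem \ref{thm:eight}} [restated]. \textit{If the shares are known, a deterministic online algorithm finds an $8$-$\WMMS$ assignment, using $O(n)$ time per chore.}

\medskip
This also gives an offline $8$-$\WMMS$ algorithm with almost linear running time (Corollary~\ref{cor:linear}). Seddighin and Seddighin~\cite{seddighin} achieve $21.6(1+\eps)$ in such time and ask for a factor closer to $10.8$. We do not determine the optimal offline constant, and the factor $8$ is weaker than the offline bound of~\cite{ner}. Finally, Theorem~\ref{thm:none} treats randomized algorithms with no advance information. Table~\ref{tab:results} collects the bounds.

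\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Known in advance & Prior work & Deterministic & Randomized\\
\midrule
Nothing & $n$ (deterministic)~\cite{aziz,song} & $n$~\cite{aziz,song} & $\Theta(\sqrt n)$\\
Total costs & $O(\sqrt n)$~\cite{wang} & $(1+o(1))\sqrt{\ln n}$ & $\Theta(\sqrt{\log n})$\\
Shares up to a factor $D$ & -- & $(1+o(1))\sqrt{\ln D}$ & $\Theta(\sqrt{\log D})$\\
Shares & at least $e$~\cite{ner} & at most $8$ & at most $8$\\
\bottomrule
\end{tabular}
\caption{Optimal competitive ratios for $\WMMS$. Entries without a citation are proved here. The third row is for $D\to\infty$ and an unrestricted number of agents.}
\label{tab:results}
\end{table}

Our algorithms group the agents into layers of geometrically growing total entitlement, as the layered moving knife of~\cite{seddighin} does. We visit the layers in the opposite order. A chore is first offered to the agents with the smallest entitlements, and moves on only if it is too large for them. Few chores can be too large, and a set of few chores cannot be very costly to the next layer.

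The square root has a short explanation. Suppose that the small agents refuse a chore when it costs more than $\alpha$ times their currently estimated share. Each time their estimates grow by a factor $e$, they may refuse a fresh batch of chores, and one batch can cost the larger agents a $1/\alpha$ fraction of their shares. There can be $\ln D$ batches. The ratio is thus $\max\{\alpha,(\ln D)/\alpha\}$. To reach this value for all entitlements and costs, we must spread chores almost proportionally inside a layer whose members revise their estimates at different times. We must also place the layer boundaries so that no constant factor is lost between layers.

\section{Related Work}

Suksompong~\cite{suksompong} surveys fair division with entitlements, and Aleksandrov and Walsh~\cite{aleksandrov} survey online fair division. Online $\MMS$ guarantees for chores have mostly been studied with equal entitlements. Besides the results of Zhou, Bai, and Wu~\cite{zhou} and of Song et al.~\cite{song} quoted above, Chen and Zhu~\cite{chenzhu} study algorithms that are told the maximin shares of some of the agents. Li et al.~\cite{arrivals} consider a different model, in which the agents arrive online.

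Several of our ingredients come from earlier work. The layers are taken from~\cite{seddighin}. Bounding the number of expensive chores through the partition that defines a share is common to~\cite{wang,seddighin,lwx}. Giving each chore to the cheapest agent who is not yet full is the rule used in~\cite{zhou,lwx}.

Computing $\WMMS_i$ is makespan minimization on related machines. For that problem, Aspnes et al.~\cite{aspnes} obtain a constant competitive ratio by preferring slow machines and doubling a guess for the optimum, and we use both ideas. Their setting has one cost function and one guess. Ours has $n$ of each, and an increase in one agent's guess does nothing to relieve another agent. This is what our lower bound exploits. The balancing rule in Lemma~\ref{lem:pool} is an instance of the multiplicative weights method~\cite{ahk}. Exponential potentials were used for online load balancing in~\cite{aspnes} and for online fair division by Benad\`e et al.~\cite{benade}.

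\section{Preliminaries}

We number the agents so that $w_1\ge w_2\ge\cdots\ge w_n$, and assume $n\ge2$. The chores $b_1,\ldots,b_m$ are numbered in order of arrival. Costs are nonnegative and additive, and $V_i(M)>0$ for all $i$. For a set $P$ of agents, $w(P)$ is their total entitlement. We write
\[
\tau_i=\frac{\WMMS_i}{w_i}
\qquad\text{and}\qquad
W(y)=\sum_{j:\,w_j>y}w_j\quad(y\ge0).
\]

An online algorithm knows the entitlements but not $m$. It learns $V_1(b_t),\ldots,V_n(b_t)$ when $b_t$ arrives, and must then assign $b_t$ irrevocably. If $A_i$ is the final bundle of $a_i$, the \emph{ratio} of the run is $\max_i V_i(A_i)/\WMMS_i$. The shares always refer to the complete instance. The ratio of a deterministic algorithm is the supremum of this quantity over all instances. For a randomized algorithm, we take the supremum of its expectation over instances fixed in advance.

We say that the shares are \emph{known up to a factor $D$} if the algorithm is given $D$ and numbers $\sigma_i$ with $\sigma_i\le\WMMS_i\le D\sigma_i$. We say that the \emph{totals are known} if it is given every $V_i(M)$. Our algorithms use the following relaxation of~\eqref{eq:wmms}.

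\begin{definition}
A number $\mu>0$ is \emph{admissible} for $a_i$ on a set $X$ of chores if, for every $y\ge0$,
\begin{equation}\label{eq:adm}
V_i\bigl(\{b\in X: V_i(b)>y\mu\}\bigr)\le\mu\,W(y).
\end{equation}
\end{definition}

Admissibility is preserved when $\mu$ grows or $X$ shrinks.

\begin{lemma}\label{lem:adm}
Fix an agent $a_i$.
\begin{enumerate}[(i)]
\item The number $\tau_i$ is admissible on $M$.
\item If $\mu$ is admissible on $X$, then every chore of $X$ costs at most $w_1\mu$, and
\begin{equation}\label{eq:few}
V_i(E)\le\mu\bigl(W(y)+y|E|\bigr)\qquad\text{for all }E\subseteq X\text{ and }y\ge0.
\end{equation}
In particular, $V_i(X)\le\mu$.
\item If $V_i(X)>0$, there is a least admissible number on $X$. It can be found in time $O(|X|\log(n|X|))$ once the values $W(w_j)$ are tabulated.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a partition with $V_i(B_j)\le\tau_iw_j$ for all $j$. A chore of cost greater than $y\tau_i$ lies in a bundle $B_j$ with $w_j>y$. These bundles cost at most $\tau_iW(y)$ in total.

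For (ii), the first claim is~\eqref{eq:adm} with $y=w_1$. To get~\eqref{eq:few}, bound the chores of cost greater than $y\mu$ by~\eqref{eq:adm}, and each other chore by $y\mu$. The last claim is the case $y=0$.

For (iii), it is enough to check~\eqref{eq:adm} for $y\in Y=\{0,w_1,\ldots,w_n\}$, because lowering $y$ to the nearest point of $Y$ keeps $W(y)$ and does not decrease the left side. Let $v_1\ge v_2\ge\cdots$ be the positive costs in $X$. Condition~\eqref{eq:adm} says that, for each $h$, either $v_h\le y\mu$ or $v_1+\cdots+v_h\le\mu W(y)$. Hence the least admissible number is
\[
\max_h\ \max_{y\in Y}\ \min\Bigl\{\frac{v_h}{y},\ \frac{v_1+\cdots+v_h}{W(y)}\Bigr\},
\]
where division by zero gives $+\infty$. The first term decreases in $y$ and the second increases, so each inner maximum is found by binary search.
\end{proof}

By Lemma~\ref{lem:adm}, $V_i(M)\le\tau_i$. Putting all chores into $B_1$ in~\eqref{eq:wmms} gives $\tau_i\le V_i(M)/w_1$. Therefore
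\begin{equation}\label{eq:totals}
w_iV_i(M)\le\WMMS_i\le\frac{1}{w_1}\cdot w_iV_i(M),
\end{equation}
and known totals determine the shares up to a factor $1/w_1\le n$.

\section{Layered Greedy Algorithm}\label{sec:greedy}

We begin with known shares, where the basic counting argument appears by itself. Suppose that for every agent we are given a number $\mu_i$ that is admissible on $M$, such as $\mu_i=\tau_i$. Dividing $V_i$ by $\mu_i$, we may assume that $\mu_i=1$.

Let $L_1=\{a_1\}$. Given $L_1,\ldots,L_k$, let $s_k$ be their total entitlement, and let $L_{k+1}$ be the shortest block of subsequent agents with $w(L_{k+1})\ge s_k$. If there is no such block, set $K=k$ and leave the remaining agents idle. Let $u_k$ be the smallest entitlement in $L_k$. By construction $s_k\le2w(L_k)$. Since each block is shortest, and no block follows $L_K$,
\begin{equation}\label{eq:four}
W(u_{k+1})<2s_k\le4w(L_k)\quad(k<K),
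\qquad
1<2s_K\le4w(L_K).
\end{equation}

Call $a_i$ \emph{open} while her bundle costs her at most $6w_i$. When a chore arrives, find the largest $k$ for which some open agent of $L_k$ has cost at most $2u_k$ for it. Give the chore to an open agent of that layer whose cost is smallest.

\begin{theorem}\label{thm:eight}
The layered greedy algorithm assigns every chore in $O(n)$ time, and gives each $a_i$ a bundle of original cost at most $8\mu_iw_i$. In particular, it finds an $8$-$\WMMS$ assignment online when the shares are known.
\end{theorem}

\begin{proof}
We show by induction that every layer always contains an open agent. Suppose that this holds when chore $b$ arrives. Then $a_1$ is open and $V_1(b)\le w_1$, so $b$ is assigned to some layer $L_k$. Let $E$ be the set of chores assigned to $L_k$ so far, including $b$.

Choose an agent $a_i\in L_k$ who is open when $b$ arrives. She was open at all earlier times, so every chore of $E$ costs its recipient no more than it costs $a_i$. The loads in $L_k$ therefore sum to at most $V_i(E)$.

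If $k=K$, then $V_i(E)\le1<4w(L_K)$. Otherwise, put $u=u_{k+1}$ and choose an agent of $L_{k+1}$ who is open when $b$ arrives. Every chore of $E$ costs her more than $2u$, so~\eqref{eq:adm} gives $2u|E|\le W(u)$. By~\eqref{eq:few} and~\eqref{eq:four},
\[
V_i(E)\le W(u)+u|E|\le\tfrac32W(u)\le6w(L_k).
\]
In both cases some agent of $L_k$ is still open, which completes the induction.

An agent $a_i\in L_k$ receives chores only while she is open, and each costs her at most $2u_k\le2w_i$. Her final load is at most $8w_i$.
\end{proof}

\begin{corollary}\label{cor:linear}
In the offline problem, an $8$-$\WMMS$ assignment can be computed in time $O(nm\log(nm))$.
\end{corollary}

\begin{proof}
Let $\mu_i$ be the least admissible number on $M$, computed by Lemma~\ref{lem:adm}(iii). Then $\mu_i\le\tau_i$, and Theorem~\ref{thm:eight} applies.
\end{proof}

\section{Guarded Layers Algorithm}\label{sec:main}

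We now assume that the shares are known only up to a factor $D$. After dividing $V_i$ by $\sigma_i/w_i$, we have $1\le\tau_i\le D$. We use the parameters
\[
\eps=\frac1{\lceil(1+\ln D)^{1/60}\rceil},\qquad
\alpha=\eps^{-30},\qquad
\theta=\eps^3\alpha,\qquad
R=\eps^{-7}.
\]
Thus $1+\ln D\le\alpha^2$ and $\alpha=(1+O(\eps))\sqrt{\ln D}$. We assume that $D$ is large enough that
\begin{equation}\label{eq:large}
\eps\le\tfrac1{10}\qquad\text{and}\qquad\ln(3\alpha^2/\eps)\le1/\eps.
\end{equation}
For smaller $D$, Theorem~\ref{thm:eight} with $\mu_i=D$ gives the bounded ratio $8D$. All constants hidden in $O(\cdot)$ are absolute. We have not optimized the exponents.

\paragraph{Running estimates.}
Let $\mu_i(t)$ be the least number that is at least $1$ and is admissible for $a_i$ on $\{b_1,\ldots,b_t\}$. It is available before $b_t$ is assigned, it never decreases, and $1\le\mu_i(t)\le\tau_i$. The \emph{relative cost} of $b_t$ to $a_i$ is
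\[
x_i(t)=V_i(b_t)/\mu_i(t).
\]
The next lemma measures how often a growing estimate allows a chore to look expensive.

\begin{lemma}\label{lem:excess}
For every agent $a_i$, every $y\ge0$, and all $t_1\le t_2$,
\[
\sum_{t=t_1}^{t_2}\max\{x_i(t)-y,\,0\}\le W(y)\Bigl(1+\ln\frac{\mu_i(t_2)}{\mu_i(t_1)}\Bigr)\le\alpha^2W(y).
\]
\end{lemma}

\begin{proof}
Write $v_t=V_i(b_t)$. Direct integration gives
\[
\max\{x_i(t)-y,\,0\}=\int_{\mu_i(t)}^\infty\frac{v_t}{z^2}\,\mathbf 1[v_t>yz]\,dz.
\]
The sum in the lemma is therefore $\int_{\mu_i(t_1)}^\infty f(z)z^{-2}\,dz$, where $f(z)$ is the sum of $v_t$ over those $t\in[t_1,t_2]$ with $\mu_i(t)\le z$ and $v_t>yz$. Let $t'$ be the last time in $[t_1,t_2]$ with $\mu_i(t')\le z$. Every chore counted in $f(z)$ has arrived by time $t'$ and costs more than $y\mu_i(t')$. By admissibility,
\[
f(z)\le\mu_i(t')W(y)\le\min\{z,\mu_i(t_2)\}\,W(y).
\]
Integrating proves the first inequality. The second follows from $1\le\mu_i(t)\le D$.
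\end{proof}

Chore $b_t$ is \emph{light} for $a_i$ if $x_i(t)\le2\theta w_i$, and \emph{heavy} otherwise. It is \emph{huge} for her if $x_i(t)>\alpha w_i$. These labels are fixed at arrival. Lemma~\ref{lem:excess} with $y=\theta w_i$ shows that, over the whole run,
\begin{align}
\#\{\text{chores heavy for }a_i\}&\le\frac{\alpha^2W(\theta w_i)}{\theta w_i}=\frac{\alpha\,W(\theta w_i)}{\eps^3w_i},\label{eq:heavy}\\
\#\{\text{chores huge for }a_i\}&\le\frac{\alpha^2W(\theta w_i)}{(\alpha-\theta)w_i}=\frac{\alpha\,W(\theta w_i)}{(1-\eps^3)w_i}.\label{eq:huge}
\end{align}

\paragraph{Sharing light chores.}
Our next tool spreads a stream of chores over a group almost proportionally. We call one copy of this procedure a \emph{pool}.

\begin{lemma}\label{lem:pool}
Let $P$ be a nonempty set of agents, and let $\varphi\in[2\eps,1]$. Suppose that some of the arriving chores are sent to $P$, and that each of them is light for members of total entitlement at least $\varphi\,w(P)$. Let $E$ be the set of chores sent. They can be assigned online, deterministically, so that every $a_i\in P$ incurs a cost of at most
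\[
\frac{1+3\eps}{\varphi-\eps}\cdot\frac{w_i}{w(P)}\,V_i(E)+9\eps\alpha\cdot\WMMS_i.
\]
\end{lemma}

\begin{proof}
The \emph{phase} of $a_i$ is the least integer $r\ge0$ with $\mu_i(t)\le2^r$. Every member has a multiplier $\pi_i$. It starts at $1$, and is reset to $1$ whenever an arrival changes her phase, before that chore is assigned.

When a chore $b$ is sent to $P$, let $Q$ consist of the members for whom $b$ is light and $\pi_i\le2\alpha^2/\eps$. For $a_i\in Q$ in phase $r$, put
\[
z_i=\frac{V_i(b)}{2\theta w_i2^r}\in[0,1],
\qquad
q_i=\frac{w_i}{w(Q)}.
\]
Give $b$ to a member of $Q$ who minimizes $w_i\pi_iz_i$. Let $\chi_i$ be $1$ for the recipient and $0$ for the others, and update
\[
\pi_i\leftarrow\pi_i\bigl(1+\eps z_i(\chi_i-q_i)\bigr)\qquad(a_i\in Q).
\]

The multipliers stay positive. The update does not increase $\Psi=\sum_{a_i\in P}w_i\pi_i$, because the minimum of the numbers $w_i\pi_iz_i$ is at most their average under $q$. Agent $a_i$ is reset at most $\lceil\log_2D\rceil$ times, and each reset raises $\Psi$ by at most $w_i$. Thus, at all times,
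\[
\Psi\le(1+\lceil\log_2D\rceil)\,w(P)\le2\alpha^2w(P).
\]
It follows that the members with $\pi_i>2\alpha^2/\eps$ have total entitlement at most $\eps\,w(P)$. Hence $w(Q)\ge(\varphi-\eps)w(P)>0$, and the rule is well defined.

Fix a member $a_i$ and one of her phases $r$. Her multiplier never exceeds $(1+\eps)2\alpha^2/\eps$, so $\ln\pi_i\le1/\eps$ by~\eqref{eq:large}. For $\xi=\eps z_i(\chi_i-q_i)$ we have $|\xi|\le\eps$, and so
\[
\ln(1+\xi)\ge\xi-\xi^2\ge\xi-\eps^2z_i(\chi_i+q_i).
\]
Summing over the chores of this phase for which $a_i\in Q$ yields
\[
\eps(1-\eps)\sum\chi_iz_i-\eps(1+\eps)\sum q_iz_i\le\frac1\eps.
\]
After multiplying by $2\theta w_i2^r/(\eps(1-\eps))$, this reads
\[
\sum\chi_iV_i(b)\le\frac{1+\eps}{1-\eps}\sum q_iV_i(b)+\frac{2\eps\alpha}{1-\eps}\,w_i2^r.
\]
Now sum over her phases. The numbers $2^r$ add up to at most $4\tau_i$, and $q_i\le w_i/((\varphi-\eps)w(P))$ throughout. Since $\eps\le1/10$, the lemma follows.
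\end{proof}

\paragraph{Choosing the layers.}
We let the total entitlement grow by a factor of at least $R$ from one layer to the next. Each layer then holds almost all of the entitlement up to its end. We also move a boundary forward when the individual entitlements fall sharply soon after it.

For $x\in[w_1,1]$, let $\iota(x)$ be the least $j$ with $w_1+\cdots+w_j\ge x$. Then
\begin{equation}\label{eq:iota}
W(w_{\iota(x)})<x\le w_1+\cdots+w_{\iota(x)}<2x.
\end{equation}
We construct indices $0=j_0<j_1<\cdots<j_K$, and write
\[
L_k=\{a_{j_{k-1}+1},\ldots,a_{j_k}\},\qquad
s_k=w_1+\cdots+w_{j_k},\qquad
u_k=w_{j_k}.
\]
The construction uses the targets $p_1=w_1$ and $p_{k+1}=Rs_k$. Step $k$ is as follows.
\begin{itemize}
\item If $R^3p_k>1$, set $j_k=\iota(p_k)$ and $K=k$, and stop. Later agents receive nothing.
\item Otherwise, let $y_k=w_{\iota(R^3p_k)}$ and $h_k=W(\theta y_k)$. If $p_k\le h_k<R^2p_k$, let $j_k$ be the number of agents with entitlement greater than $\theta y_k$, so that $s_k=h_k$, and call $L_k$ \emph{extended}. If not, set $j_k=\iota(p_k)$.
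\end{itemize}
In every case
\begin{equation}\label{eq:targets}
p_k\le s_k<R^2p_k.
\end{equation}
For $k<K$ this gives $s_k<p_{k+1}<R^3p_k\le1$, so the next step is well defined and produces a nonempty layer.

Call $L_k$ \emph{flat} if $k\ge2$ and $W(\theta u_k)\le s_{k-1}$. Call it \emph{steep} if some $y\in[0,u_k/\theta]$ satisfies $W(y)\le R^3p_k$. The entitlements in a flat layer are within a factor $\theta$ of each other. After a steep layer, they soon fall by a factor $\theta$.

\begin{lemma}\label{lem:layers}
Every layer is flat, steep, or equal to $\{a_1\}$.
\end{lemma}

\begin{proof}
If $L_k$ is extended, then $u_k>\theta y_k$ and $W(y_k)<R^3p_k$, so it is steep. Assume that it is not extended, so that $j_k=\iota(p_k)$. If $k=1$, then $L_k=\{a_1\}$. If $k\ge2$, then $y_{k-1}$ and $h_{k-1}$ are defined, and there are two cases.

\smallskip
\noindent\textbf{Case 1: $h_{k-1}<R^2p_{k-1}$.}
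Either $L_{k-1}$ is extended or $h_{k-1}<p_{k-1}$. Both imply $h_{k-1}\le s_{k-1}$. From $p_k<R^3p_{k-1}$ we get $u_k\ge y_{k-1}$. Thus $W(\theta u_k)\le h_{k-1}\le s_{k-1}$, and $L_k$ is flat.

\smallskip
\noindent\textbf{Case 2: $h_{k-1}\ge R^2p_{k-1}$.}
Here $L_{k-1}$ is not extended, so~\eqref{eq:iota} gives $p_k<2Rp_{k-1}\le h_{k-1}$. The agents with entitlement greater than $\theta y_{k-1}$ form a prefix of total entitlement $h_{k-1}$, which therefore contains agent $\iota(p_k)$. Hence $u_k>\theta y_{k-1}$. Also $W(y_{k-1})<R^3p_{k-1}\le R^3p_k$, so $L_k$ is steep.
\end{proof}

In each flat layer we set aside a group $G_k$ of \emph{guards}, adding members of $L_k$ until their entitlement first reaches $\eps\,w(L_k)$. Since $w(L_k)\ge(R-1)s_{k-1}$, each individual entitlement is at most $w_1\le s_{k-1}\le\eps\,w(L_k)$. Consequently,
\begin{equation}\label{eq:guards}
s_{k-1}\le\eps\,w(L_k)\le w(G_k)\le2\eps\,w(L_k).
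\end{equation}
Other layers have no guards. The remaining members of a layer are its \emph{workers} $P_k$. In every layer,
\begin{equation}\label{eq:workers}
w(P_k)\ge(1-2\eps)(1-1/R)s_k\ge(1-3\eps)s_k.
\end{equation}

\paragraph{The algorithm.}
Each $P_k$ runs a pool with $\varphi=1-\eps$, and each nonempty $G_k$ runs a pool with $\varphi=2\eps$. A guard may also receive chores \emph{directly}, outside her pool. She is \emph{free} at time $t$ if the chores she has received directly so far cost her at most $\eps\alpha w_i\mu_i(t)$. Algorithm~\ref{alg:main} handles one arrival.

\begin{algorithm}[t]
\caption{Guarded layers algorithm, on the arrival of $b_t$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute $\mu_i(t)$ and $x_i(t)$ for every agent, and update the phases.
\FOR{$k=K,K-1,\ldots,1$}
\IF{$b_t$ is light for workers in $P_k$ of total entitlement at least $(1-\eps)w(P_k)$}
\STATE Send $b_t$ to the pool of $P_k$ and stop.
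\ELSIF{$L_k$ is flat and $b_t$ is light for guards in $G_k$ of total entitlement at least $2\eps\,w(G_k)$}
\STATE Send $b_t$ to the pool of $G_k$ and stop.
\ELSIF{$L_k$ is flat and $G_k$ contains a free guard for whom $b_t$ is not huge}
\STATE Give $b_t$ directly to such a guard and stop.
\ENDIF
\ENDFOR
\STATE Give $b_t$ to $a_1$.
\end{algorithmic}
\end{algorithm}

Let $E_k$ be the set of chores that reach iteration $k$ of the loop, and $E_0$ the set of those that reach the last line. Let $F_k\subseteq E_k$ consist of the chores not sent to the pool of $P_k$. Thus $E_K=M$ and $E_{k-1}\subseteq F_k$. The workers leave only few chores, and in a flat layer the guards reduce this number to the sharp value.

\begin{lemma}\label{lem:count}
Every layer satisfies
\begin{equation}\label{eq:F}
u_k|F_k|\le\eps^{-4}\alpha\,W(\theta u_k).
\end{equation}
Every flat layer also satisfies
\begin{equation}\label{eq:E}
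u_k|E_{k-1}|\le(1+O(\eps))\,\alpha s_{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
Each chore of $F_k$ is heavy for workers of total entitlement greater than $\eps\,w(P_k)$. By~\eqref{eq:heavy} and $w_i\ge u_k$, at most $\alpha W(\theta u_k)/(\eps^3u_k)$ chores are heavy for any one worker. Counting these pairs with weights $w_i$ proves~\eqref{eq:F}.

Now let $L_k$ be flat, so that $W(\theta w_i)\le s_{k-1}$ for all its members. Consider the pairs $(a_i,b_t)$ in which $a_i\in G_k$, $b_t\in E_{k-1}$, and $b_t$ is heavy for $a_i$. Give such a pair the weight $w_i$. No chore of $E_{k-1}$ was sent to the pool of $G_k$, so the total weight is at least $(1-2\eps)w(G_k)|E_{k-1}|$. No such chore was given directly to a member of $G_k$ either. Hence, in every pair, the chore is huge for the guard or the guard is not free.

By~\eqref{eq:huge}, the pairs of the first kind have total weight at most
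\[
w(G_k)\cdot\frac{\alpha s_{k-1}}{(1-\eps^3)u_k}.
\]

Charge each pair $(a_i,b_t)$ of the second kind to the last chore $b_{t_0}$ that $a_i$ received directly before time $t$. She was free at time $t_0$, and $b_{t_0}$ was not huge for her. Her direct load at time $t$ is thus at most $(1+\eps)\alpha w_i\mu_i(t_0)$. Since she is not free at time $t$, we have $\mu_i(t)\le(2/\eps)\mu_i(t_0)$. Apply Lemma~\ref{lem:excess}, with $y=\theta w_i$, to the longest interval that starts at $t_0$ and on which this inequality holds. The number of chores in that interval that are heavy for $a_i$ is at most
\[
\frac{(1+\ln(2/\eps))\,s_{k-1}}{\theta w_i}\le\frac{s_{k-1}}{\eps\theta w_i}.
\]
So $b_{t_0}$ is charged a weight of at most $s_{k-1}/(\eps\theta)$, which is at most $w(G_k)/(\eps\theta)$ by~\eqref{eq:guards}. Every charged chore lies in $F_k$.

Combining the two kinds and multiplying by $u_k/w(G_k)$, we obtain
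\[
(1-2\eps)\,u_k|E_{k-1}|
\le\frac{\alpha s_{k-1}}{1-\eps^3}+\frac{u_k|F_k|}{\eps\theta}
\le\frac{\alpha s_{k-1}}{1-\eps^3}+\eps^{-8}s_{k-1},
\]
where the last step uses~\eqref{eq:F}. Since $\eps^{-8}\le\eps\alpha$, this proves~\eqref{eq:E}.
\end{proof}

We next turn these counts into costs.

\begin{lemma}\label{lem:cost}
For every agent $a_i$ and every $1\le k\le K$,
\[
V_i(E_k)\le(1+O(\eps))\,\alpha s_k\tau_i.
\]
Moreover, $V_1(E_0)\le\eps\alpha\cdot\WMMS_1$.
\end{lemma}

\begin{proof}
First consider a steep layer $L_k$, with $y$ as in the definition. We have $W(\theta u_k)\le s_k$, so~\eqref{eq:F} and~\eqref{eq:targets} give
\[
y|F_k|\le\frac{u_k|F_k|}{\theta}\le\eps^{-7}s_k=Rs_k\le R^3p_k.
\]
By~\eqref{eq:few} with $\mu=\tau_i$,
\begin{equation}\label{eq:steep}
V_i(E_{k-1})\le V_i(F_k)\le2R^3p_k\tau_i.
\end{equation}

Now fix $1\le k<K$. By Lemma~\ref{lem:layers}, $L_{k+1}$ is steep or flat. If it is steep, then~\eqref{eq:steep} gives $V_i(E_k)\le2R^4s_k\tau_i$, and $2R^4=2\eps^{-28}\le\eps\alpha$. If it is flat, then $W(u_{k+1})\le s_{k+1}\le R^3s_k$, and~\eqref{eq:few} and~\eqref{eq:E} give
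\[
V_i(E_k)\le\tau_i\bigl(W(u_{k+1})+u_{k+1}|E_k|\bigr)
\le\bigl(R^3+(1+O(\eps))\alpha\bigr)s_k\tau_i.
\]
For $k=K$, the stopping rule gives $R^3s_K>1$, and so $V_i(E_K)\le\tau_i\le R^3s_K\tau_i$. As $R^3\le\eps\alpha$, the first claim holds in all cases.

If $L_1=\{a_1\}$, then $E_0$ is empty, because $x_1(t)\le w_1$ makes every chore light for $a_1$. Otherwise $L_1$ is steep, and~\eqref{eq:steep} gives $V_1(E_0)\le2R^3w_1\tau_1\le\eps\alpha\cdot\WMMS_1$.
\end{proof}

\begin{theorem}\label{thm:upper}
If the shares are known up to a factor $D\ge2$, there is a deterministic polynomial-time online algorithm with ratio
\[
\bigl(1+O((\ln D)^{-1/60})\bigr)\sqrt{\ln D}.
\]
In particular, known totals suffice for the ratio $(1+o(1))\sqrt{\ln n}$.
\end{theorem}

\begin{proof}
Bounded $D$ was dealt with after~\eqref{eq:large}, so we analyze Algorithm~\ref{alg:main}. It assigns every chore, and each pool receives only chores that meet the hypothesis of Lemma~\ref{lem:pool}.

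Let $a_i\in P_k$ be a worker. Her pool receives a subset of $E_k$. By Lemma~\ref{lem:pool}, Lemma~\ref{lem:cost}, and~\eqref{eq:workers}, it costs her at most
\[
\frac{1+3\eps}{1-2\eps}\cdot\frac{w_i}{(1-3\eps)s_k}\,V_i(E_k)+9\eps\alpha\cdot\WMMS_i
\le(1+O(\eps))\,\alpha\cdot\WMMS_i.
\]
Agent $a_1$ is a worker and also receives $E_0$, which adds at most $\eps\alpha\cdot\WMMS_1$.

Let $a_i\in G_k$ be a guard. She was free when she last received a chore directly, and that chore was not huge. Her direct chores therefore cost at most $(1+\eps)\alpha\cdot\WMMS_i$. Her pool receives a subset of $F_k$. Since $L_k$ is flat and $s_{k-1}\le\eps^7s_k$, inequalities~\eqref{eq:few} and~\eqref{eq:F} give
\[
V_i(F_k)\le\tau_i\bigl(s_k+\eps^{-4}\alpha s_{k-1}\bigr)\le2\eps^3\alpha s_k\tau_i.
\]
Also $w(G_k)\ge\eps s_k/2$ by~\eqref{eq:guards}. By Lemma~\ref{lem:pool}, her pool costs her at most
\[
\frac{1+3\eps}{\eps}\cdot\frac{2w_i}{\eps s_k}\cdot2\eps^3\alpha s_k\tau_i+9\eps\alpha\cdot\WMMS_i
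=O(\eps\alpha)\cdot\WMMS_i.
\]

The ratio is thus $(1+O(\eps))\alpha$, as claimed. All parameters are rational, and the estimates are computed by Lemma~\ref{lem:adm}(iii), so the running time is polynomial for rational input. For known totals, use~\eqref{eq:totals} with $D=n$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Our hard instances have only two entitlement values and two cost functions. Since~\eqref{eq:wmms} does not change when all entitlements are multiplied by one constant, we leave them unnormalized in this section.

Fix integers $\rho,B\ge2$, and put
\[
g=\frac B{B-1},\qquad T=\rho^2B.
\]
Agent $a_1$ has entitlement $\rho B$. The other $n-1$ agents are \emph{small} and have entitlement $1$. The \emph{main sequence} is $b_1,\ldots,b_T$, where $b_t$ costs $1$ to $a_1$ and $g^t$ to every small agent. Note that
\begin{equation}\label{eq:geometric}
g+g^2+\cdots+g^t<Bg^t=\rho B\cdot\frac{g^t}{\rho}.
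\end{equation}
So, if the sequence ends at $b_t$, a small agent can put all of it into the bundle of $a_1$, and her share is at most $g^t/\rho$. The latest chore is always too expensive for her. Agent $a_1$, on the other hand, would give one chore to each small agent.

\begin{lemma}\label{lem:lower}
Let $I_1,\ldots,I_T$ be instances with these entitlements and the same advance information. Suppose that $I_t$ begins with $b_1,\ldots,b_t$, and that in $I_t$
\begin{equation}\label{eq:shares}
\WMMS_1\le\rho B
\qquad\text{and}\qquad
\WMMS_i\le g^t/\rho\quad(i\ge2).
\end{equation}
Then every deterministic algorithm has ratio at least $\rho$, and every randomized algorithm has ratio at least $0.3\rho$.
\end{lemma}

\begin{proof}
Run a deterministic algorithm on $I_T$. It assigns $b_1,\ldots,b_t$ in the same way on $I_t$. If some $b_t$ goes to a small agent, her ratio on $I_t$ is at least $\rho$. Otherwise $a_1$ receives the whole main sequence, and her ratio on $I_T$ is at least $T/(\rho B)=\rho$.

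For randomized algorithms, draw $j$ uniformly from $\{1,\ldots,\rho^2\}$ and present $I_{jB}$. By averaging over the algorithm's random choices, it suffices to bound the expected ratio of a deterministic algorithm on this distribution. Cut the main sequence into $\rho^2$ consecutive blocks of $B$ chores. Call a block \emph{clean} if the algorithm gives all of it to $a_1$.

If block $j$ is not clean, the ratio on $I_{jB}$ is at least $\rho g^{-(B-1)}\ge\rho/e$. If it is the $c$-th clean block, that ratio is at least $cB/(\rho B)=c/\rho$. The expected ratio is therefore at least
\[
\frac1{\rho^2}\sum_{c=1}^{\rho^2}\min\Bigl\{\frac c\rho,\frac\rho e\Bigr\}
\ge\rho\int_0^1\min\{x,1/e\}\,dx
=\rho\Bigl(\frac1e-\frac1{2e^2}\Bigr)>0.3\rho.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
With $n$ agents and known totals, every deterministic online algorithm has ratio at least $\sqrt{\ln n}-2$, and every randomized one has ratio at least $0.3(\sqrt{\ln n}-2)$. If the shares are known up to a factor $D\ge2$ and the number of agents is unrestricted, the same bounds hold with $\lfloor D\rfloor$ in place of $n$.
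\end{theorem}

\begin{proof}
Let $\rho=\lfloor\sqrt{\ln n}\rfloor-1$. If $\rho<2$, the bounds are less than $1$ and follow from an instance with one chore. So assume $\rho\ge2$, and take $B=\rho^2$. Then $T=\rho^4$, and
\[
g^T\le\exp\Bigl(\frac{\rho^4}{\rho^2-1}\Bigr)\le e^{\rho^2+2}.
\]
We also have $n\ge e^{(\rho+1)^2}$, and $e^{2\rho-1}\ge2\rho^3$ for $\rho\ge2$. Hence
\begin{equation}\label{eq:many}
n-1\ge\rho^3e^{\rho^2+2}\ge\max\{\rho Bg^T,\ 2T\}.
\end{equation}

The instance $I_t$ consists of $b_1,\ldots,b_t$, followed by $n-1$ identical \emph{fillers}. For every agent, the fillers together cost as much as $b_{t+1},\ldots,b_T$. The totals are then the same in all $T$ instances. It remains to verify~\eqref{eq:shares}.

By~\eqref{eq:geometric} and~\eqref{eq:many}, a filler costs a small agent at most $Bg^T/(n-1)\le1/\rho$. She puts $b_1,\ldots,b_t$ into the bundle of $a_1$ and one filler into each other bundle. By~\eqref{eq:geometric}, her share is at most $g^t/\rho$.

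A filler costs $a_1$ at most $T/(n-1)\le1/2$. She puts $b_1,\ldots,b_t$ into the bundles of $t$ different small agents. At least $(n-1)/2$ small agents remain, and she puts at most two fillers into each of their bundles. Every bundle costs her at most $1$, so $\WMMS_1\le\rho B$. Lemma~\ref{lem:lower} now proves the first statement.

For the second, take $n=\lfloor D\rfloor$. By~\eqref{eq:totals}, the numbers $\sigma_i$ obtained from the common totals are valid estimates in every $I_t$.
\end{proof}

\section{Randomized Assignment Without Advance Information}

For completeness, we determine what randomization achieves when the algorithm knows only the entitlements.

\begin{theorem}\label{thm:none}
With $n$ agents and no advance information, the optimal ratio of a randomized online algorithm is $\Theta(\sqrt n)$.
\end{theorem}

\begin{proof}
For the lower bound, let $n\ge9$, $B=2$, and $\rho=\lfloor\sqrt{(n-1)/2}\rfloor$. Then $T\le n-1$. Let $I_t$ consist of $b_1,\ldots,b_t$ alone. The partitions described before Lemma~\ref{lem:lower} verify~\eqref{eq:shares}, so the ratio is at least $0.3\rho$.

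For the upper bound, let the entitlements sum to $1$ again, and put $y=w_1/\sqrt n$. We have $W(y)\ge w_1$ and $W(y)\ge1-\sqrt n\,w_1$, which together give $W(y)\ge1/(1+\sqrt n)$. Assign each chore independently among the agents with $w_i>y$, choosing $a_i$ with probability $w_i/W(y)$.

Fix such an agent. Her ratio $X_i=V_i(A_i)/\WMMS_i$ is a sum of independent terms, one for each chore. By Lemma~\ref{lem:adm}, the chores of cost greater than $y\tau_i$ contribute terms of size at most $w_1/w_i\le\sqrt n$, with total expectation at most $1$. The other chores contribute terms of size at most $1$, with total expectation at most $1+\sqrt n$.

By convexity, a random variable $\xi\in[0,c]$ satisfies $\mathbb E[e^{\lambda\xi}]\le\exp\bigl(\mathbb E[\xi](e^{\lambda c}-1)/c\bigr)$. Take $\lambda=(\ln n)/(2\sqrt n)\le1$. Then $(e^{\lambda\sqrt n}-1)/\sqrt n\le1$ and $e^\lambda-1\le2\lambda$, so
\[
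\mathbb E[e^{\lambda X_i}]\le\exp\bigl(1+2\lambda(1+\sqrt n)\bigr).
\]
This also holds for the remaining agents, who have $X_i=0$. Jensen's inequality gives
\[
\mathbb E\bigl[\max_iX_i\bigr]\le\frac1\lambda\ln\sum_i\mathbb E[e^{\lambda X_i}]
\le\frac{1+\ln n}{\lambda}+2(1+\sqrt n)=O(\sqrt n).\qedhere
\]
\end{proof}

\section{Conclusion}

For chores that arrive online, the optimal deterministic $\WMMS$ ratio is $(1+o(1))\sqrt{\ln n}$ with known totals and $(1+o(1))\sqrt{\ln D}$ with shares known up to a factor $D$. It is at most $8$ with known shares. With known totals, unequal entitlements are therefore harder than equal ones by an unbounded factor, which is not the case offline.

Three constants remain undetermined: the optimal offline ratio, the optimal online ratio with known shares, and the leading constant for randomized algorithms with known totals, which lies between $0.3$ and $1$. In addition, the error term in Theorem~\ref{thm:upper} decays very slowly. It would be useful to have an algorithm whose ratio is a small multiple of $\sqrt{\ln n}$ already for moderate $n$.

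\section*{Use of AI}
The results and the text of this paper were produced by an AI system. The proofs have not been refereed or formally verified.

\end{document}
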